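\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\dmax}{\Delta_{\mathrm{max}}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Subcritical hypercube percolation by a change of measure]
{Slightly subcritical hypercube percolation\\ by a change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hulshof and Nachmias proved that the largest clusters of bond percolation on
$\{0,1\}^m$ at $p=p_c(1-\vep)$, where $2^{-m/3}\ll\vep\ll1$, have
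$\Theta(\vep^{-2}\log(\vep^32^m))$ vertices. We give a two-page proof from
classical inequalities of Aizenman and Newman. It also identifies the leading
constant, which for the largest cluster has the conjectured value $2$. We then
give short proofs of their theorems on the maximal diameter and the maximal
mixing time, under weaker hypotheses and with a mixing time lower bound of the
exact order.
\end{abstract}
\maketitle

\section{Introduction \& main results}

Let $Q_m$ be the \emph{hypercube}: its $V=2^m$ vertices are the binary strings
of length $m$, and two strings are adjacent when they differ in one place. In
\emph{bond percolation} the edges are open independently with probability $p$,
and the components of the graph of open edges are called \emph{clusters}. We
denote the cluster of $x$ by $\Ccal(x)$, the cluster of a fixed vertex $0$ by
$\Ccal$, and the $j$th largest cluster by $\Ccal_j$.

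Since the work of Erd\H{o}s and Spencer \cite{ES}, the guide to this model has
been the Erd\H{o}s--R\'enyi random graph. In $G(n,(1-\vep)/n)$ with
$n^{-1/3}\ll\vep\ll1$, the largest component has
$(2+o(1))\vep^{-2}\log(\vep^3n)$ vertices \cite{Bol,Luc90}, the largest diameter
of a component is $(1+o(1))\vep^{-1}\log(\vep^3n)$ \cite{Luc98}, and the largest
mixing time is $\Theta(\vep^{-3}\log^2(\vep^3n))$ \cite{DLP}. These statements
hold with high probability (whp), that is, with probability tending to one.

Following Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{BCHSS1}, we
use the \emph{susceptibility} $\chi(p)=\E_p|\Ccal|$ to define $p_c$ by
\begin{equation}\label{e:pc}
 \chi(p_c)=\lambda V^{1/3},
\end{equation}
where $\lambda>0$ is fixed. The \emph{slightly subcritical regime} is
\begin{equation}\label{e:regime}
 p=p_c(1-\vep),\qquad \vep\to0,\qquad \vep^3V\to\infty .
\end{equation}
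The dependence of the parameters on the graph is suppressed throughout.

\subsection{The volume of the largest clusters}
Bollob\'as, Kohayakawa and {\L}uczak \cite{BKL} found the asymptotics of
$|\Ccal_1|$ when $\vep$ tends to zero slowly. For the whole regime
\eqref{e:regime}, the upper bound $(2+o(1))\vep^{-2}\log(\vep^3V)$ is in
\cite{BCHSS1}, and a lower bound of the same order is the main theorem of
Hulshof and Nachmias \cite[Theorem 1.1]{HulNac}. Our first purpose is to give a
simple proof of that theorem. The proof yields the following sharper form.

\begin{theorem}\label{t:volume}
Fix $\alpha\in[0,1)$. On $Q_m$ in the regime \eqref{e:regime}, for any sequence
of integers $1\le j\le(\vep^3V)^\alpha$,
\[
 |\Ccal_j|=(2+o(1))\,\vep^{-2}\log(\vep^3V/j)\qquad\text{whp}.
\]
In particular, $|\Ccal_j|=\Theta(\vep^{-2}\log(\vep^3V))$ whp.
\end{theorem}

The case $j=1$ was conjectured in \cite[Conjecture 3.2]{BCHSS3} and again in
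\cite{HulNac}, and we know of no earlier proof. The theorem rests on a tail
estimate that strengthens \cite[Theorem 1.2]{HulNac}.

\begin{theorem}\label{t:tail}
There are $c,C>0$ such that on $Q_m$ in the regime \eqref{e:regime}, uniformly
in $1\le A\le c\vep^2V^{2/3}$,
\[
 \P_p\big(|\Ccal|\ge A\vep^{-2}\big)\ge\frac{c\vep}{\sqrt A}
 \exp\Big(-\big(\tfrac12+o(1)\big)A-C\sqrt A\Big).
\]
\end{theorem}

\subsection{The maximal diameter and mixing time}
Let $\dmax$ be the largest diameter of a cluster in its own graph metric. For a
connected graph $H$, let $\Tmix(H)$ be the first time at which lazy simple
random walk on $H$, from every starting vertex, is within total variation
distance $1/4$ of its stationary law. Let $\Ccal^\star$ be a cluster that
maximizes $\Tmix$.

\begin{theorem}\label{t:diam}
On $Q_m$ in the regime \eqref{e:regime},
\[
 \dmax=(1+o(1))\,\vep^{-1}\log(\vep^3V)\qquad\text{whp}.
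\]
\end{theorem}

\begin{theorem}\label{t:mix}
On $Q_m$ in the regime \eqref{e:regime},
\[
 \Tmix(\Ccal^\star)=\Theta\big(\vep^{-3}\log^2(\vep^3V)\big)\qquad\text{whp}.
\]
\end{theorem}

These are Theorems 1.3 and 1.5 of \cite{HulNac}, except that the lower bound on
the mixing time proved there loses a factor tending to zero arbitrarily slowly.

\subsection{About the proofs}
In \cite{HulNac}, a cluster is made large by making it long. This takes upper
and lower bounds on intrinsic balls and one-arm probabilities, an estimate for
long thin clusters, and a conditional second moment bound based on Reimer's
inequality. As explained there, it cannot give the constant $2$. Hutchcroft's
later tail estimates on infinite graphs \cite{HutSlightly} also use the
intrinsic radius and thin clusters, and leave the constant in the exponent
undetermined.

Our proof of Theorems \ref{t:volume} and \ref{t:tail} does not use distances at
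all. Given $k$, we choose a parameter $q$ at which a cluster reaches size $k$
with probability of order $k^{-1/2}$, and explore $\Ccal$ until $k$ vertices
have been found. The logarithm of the likelihood ratio between $p$ and $q$ is
then at least about $-\vep^2k/2-\vep|M|$, where $M$ is a stopped martingale with
variance $O(\sqrt k)$. Chebyshev's inequality disposes of $M$.

The variable $M$ is the classical fluctuation between open and closed edges, used
by Durrett and Nguyen \cite{DN}, Newman \cite{New}, and Aizenman, Kesten and
Newman \cite{AKN}. Comparing two parameters along a stopped exploration is the
idea of the relative entropy method of Dewan and Muirhead \cite{DM}, applied to
cluster volumes by Hutchcroft \cite{HutTriangle}. The comparison in
\cite{HutTriangle} has an additive error, which exceeds the probability we want
when $k\gg\vep^{-2}$. For this reason we bound the likelihood ratio itself.

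For the diameter and mixing time, \cite{HulNac} develops one-arm estimates by
induction from bounds on non-backtracking random walk, and shows that they are
stable under the removal of edges. We replace these steps by two observations.
A one-step recursion shows that long connections decay at rate at least
$1/\chi(p)\sim\vep$, which is already sharp (Lemma \ref{l:long}). In the other
direction, closer to $p_c$ there are many disjoint long geodesics, and they
survive independently when the parameter is lowered to $p$ (Lemma
\ref{l:geodesic}). Russo's formula shows that they consist largely of bridges,
which gives the lower bound on the mixing time. The finer estimates on
intrinsic spheres in \cite[Theorems 1.4 and 1.7(b)]{HulNac} are therefore not
needed, and we do not reprove them. No result of \cite{HulNac} is used below.

\subsection{General theorems}
Consider a sequence of finite connected transitive graphs with $V\to\infty$
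vertices and degree $m$, which may now stay bounded. Define $p_c$ by
\eqref{e:pc} and put
\[
 \nabla_q(x,y)=\sum_{u,v}\P_q(x\conn u)\P_q(u\conn v)\P_q(v\conn y),
\]
where $x\conn y$ means $y\in\Ccal(x)$. The \emph{triangle condition} of
\cite{BCHSS1} is
\begin{equation}\label{e:T}
 \nabla_{p_c}(x,y)\le\mathbf 1_{\{x=y\}}+a_0\qquad\text{for all }x,y,
\end{equation}
where $a_0\le1/4$ is a small absolute constant. We say that the \emph{strong
triangle condition} holds if, in addition, $m\to\infty$ and, uniformly in $x,y$
and $q\le p_c$,
\begin{equation}\label{e:ST}
 \nabla_q(x,y)\le\mathbf 1_{\{x=y\}}+o(1)+O(\chi(q)^3/V).
\end{equation}

\begin{theorem}\label{t:genvolume}
Assume the triangle condition and \eqref{e:regime}.
\begin{enumerate}
\item[(a)] If $\alpha\in[0,1)$ is fixed and $1\le j\le(\vep^3V)^\alpha$, then whp
\[
 (2-o(1))(1-p_c)\,\vep^{-2}\log(\vep^3V/j)\le|\Ccal_j|
 \le2\chi(p)^2\log(\vep^3V/j).
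\]
Both bounds are $\Theta(\vep^{-2}\log(\vep^3V))$. Under the strong triangle
condition both are $(2+o(1))\vep^{-2}\log(\vep^3V/j)$.
\item[(b)] There are absolute constants $c,C>0$ such that, whenever $\vep\le1/2$
and $1\le k\le\lambda^2V^{2/3}/16$,
\[
 \P_p(|\Ccal|\ge k)\ge\frac c{\sqrt k}
 \exp\Big(-\frac{\vep^2k}{2(1-p_c)}-\vep^3k-C\vep\sqrt k\Big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:gendiam}
Assume the strong triangle condition and \eqref{e:regime}. Then whp
\begin{enumerate}
\item[(a)] $\dmax=(1+o(1))\,\vep^{-1}\log(\vep^3V)$, and
\item[(b)] $\Tmix(\Ccal^\star)=\Theta(\vep^{-3}\log^2(\vep^3V))$.
\end{enumerate}
\end{theorem}

As usual, $\lambda$ must be small for \eqref{e:T} to hold. For small $\lambda$
the hypercube satisfies the strong triangle condition \cite{BCHSS2}, so Theorems
\ref{t:volume}--\ref{t:mix} follow.\footnote{They then hold for every fixed
$\lambda$. Indeed, by \cite[Theorem 1.1]{HofNac}, at $p_c(1+\eta)$ with
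$V^{-1/3}\ll\eta\ll1$ we have $|\Ccal_1|=(2+o(1))\eta V$ whp, so that
$\chi\ge\E|\Ccal_1|^2/V\gg V^{1/3}$. Increasing $\lambda$ thus multiplies $p_c$
by $1+O(V^{-1/3})$, and for given $p$ it multiplies $\vep$ by $1+o(1)$.}
The tori $\mathbb Z_n^d$ with $d$ large and fixed satisfy \eqref{e:T}
\cite{BCHSS2}. The random walk hypotheses of \cite[Theorem 1.7]{HulNac} imply
the strong triangle condition by \cite[Theorem 1.3(a)]{HofNac}.

\subsection{The structure of this paper}
Section \ref{s:prelim} states the results we quote. Section \ref{s:volume}
proves Theorem \ref{t:genvolume}, and uses from Section \ref{s:prelim} only the
first subsection. Sections \ref{s:diam} and \ref{s:mix} prove the two parts of
Theorem \ref{t:gendiam}.

\section{Preliminaries}\label{s:prelim}

From now on we assume \eqref{e:regime} and \eqref{e:T}, and we write
\[
 \Lambda=\vep^3V,\qquad L=\log\Lambda .
\]
We use Russo's formula and the BK inequality for increasing events freely; see
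\cite[Chapter 2]{Gri}.

\subsection{The susceptibility}
We need three inequalities of Aizenman and Newman \cite{AN}, valid on every
finite connected transitive graph for $0<q<1$. The first two are the tree-graph
bound and its corollary \cite[Proposition 5.1]{AN}:
\begin{align}
 \E_q|\Ccal|^n&\le(2n-3)!!\,\chi(q)^{2n-1}&&(n\ge2),\label{e:tree}\\
 \P_q(|\Ccal|\ge k)&\le\sqrt{\e/k}\;\e^{-k/(2\chi(q)^2)}&&(k\ge\chi(q)^2).
 \label{e:uppertail}
\end{align}
The third, proved for finite graphs in \cite[Appendix A]{BCHSS1}, is
\begin{equation}\label{e:diff}
 (1-\bar\nabla_q)\,m\chi(q)^2\le\chi'(q)\le m\chi(q)^2,
\end{equation}
where $\bar\nabla_q$ is the maximum of $\nabla_q(x,y)$ over adjacent $x,y$.

We recall the standard consequences of \eqref{e:diff}. For $q\le p_c$ we have
$q\le\bar\nabla_q\le1/4$, so $-(1/\chi)'$ lies between $3m/4$ and $m$ on
$(0,p_c]$. Integrating over $[0,q]$ gives
\begin{equation}\label{e:mq}
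 1-1/\chi(q)\le mq\le4/3\qquad(q\le p_c).
\end{equation}
Integrating over $[p,p_c]$, and using $1/\chi(p_c)=o(\vep)$, gives
\begin{equation}\label{e:chi}
 \chi(p)=\Theta(\vep^{-1}).
\end{equation}
Moreover $\int_0^{p_c}m\chi^3/V\le\frac43\int_0^{p_c}\chi\chi'/V=O(V^{-1/3})$.
Under the strong triangle condition, integration over $[q,p_c]$ therefore gives
$1/\chi(q)=(1+o(1))m(p_c-q)+O(V^{-1/3})$. Taking $q=0$ shows that $mp_c\to1$.
Taking $q=p$ and using \eqref{e:diff} once more, we obtain in this case
\begin{equation}\label{e:sharp}
 p_c\to0,\qquad\chi(p)=(1+o(1))\vep^{-1},\qquad p\chi'(p)=(1+o(1))\chi(p)^2 .
\end{equation}

\subsection{Intrinsic balls}\label{s:balls}
Let $d(x,y)$ be the distance in the graph of open edges. A \emph{geodesic} is a
shortest open path between its endpoints. Put $B_x(r)=\{y:d(x,y)\le r\}$ and
$\partial B_x(r)=\{y:d(x,y)=r\}$, and omit $x$ when $x=0$. By Kozma and Nachmias
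\cite[Theorem 1.2]{KN}, there is $C_0=C_0(\lambda)\ge1$ such that for all
$q\le p_c$, all integers $r\ge1$ and all subgraphs $H$,
\begin{equation}\label{e:KN}
 \E_q|B(r)|\le C_0r,\qquad \P^H_q(\partial B_x(r)\ne\emptyset)\le C_0/r,
\end{equation}
where $\P^H_q$ is percolation on $H$. (The case $q<p_c$ follows from $q=p_c$,
because $q$-percolation is $p_c$-percolation on an independent random subgraph.)

To \emph{reveal $B(r)$} means to examine, level by level, the edges with an
endpoint in $B(r-1)$. This determines $\partial B(i)$ for $i\le r$, and leaves
an independent percolation on the unexamined edges. A geodesic from $0$ uses
only unexamined edges after it reaches $\partial B(r)$.

\subsection{Mixing times}
Let $H$ be a connected graph with edge set $\Ecal$. Let $f$ be a nonconstant
function on its vertices, with mean $\bar f$ under the stationary law. Then
\begin{equation}\label{e:mix}
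 \bigg(\frac{2\sum_u\deg_H(u)(f(u)-\bar f)^2}
 {\sum_{\{u,v\}\in\Ecal}(f(u)-f(v))^2}-1\bigg)\log2
 \le\Tmix(H)\le8|\Ecal|\diam(H).
\end{equation}
The lower bound is the relaxation time bound combined with the variational
formula for the spectral gap \cite[Chapters 12 and 13]{LP}. The upper bound is
\cite[Corollary 4.2]{NP}.

\section{Cluster sizes: proof of Theorem \ref{t:genvolume}}\label{s:volume}

Given $k\in[1,\infty]$, explore $\Ccal$ as follows. Order the edges and start
with $S=\{0\}$. As long as $|S|<k$ and some untested edge has exactly one
endpoint in $S$, test the first such edge, and if it is open add its other
endpoint to $S$. Let $X$ and $Y$ be the numbers of edges found open and closed.
Then
\[
 X\le k\qquad\text{and}\qquad X+Y\le m|\Ccal|.
\]
Call the sequence of test results the \emph{record}. It determines whether
$|\Ccal|\ge k$, and for $k=\infty$ it determines $\Ccal$. Under $\P_q$ each
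possible record has probability $q^X(1-q)^Y$.

For $0<q\le p_c$ put
\[
 \rho=\frac q{1-q},\qquad M=X-\rho Y .
\]
Under $\P_q$, given the past, each test contributes to $M$ a term with mean zero
and variance $q+(1-q)\rho^2=\rho$. The number of tests is bounded. By
orthogonality of martingale increments, \eqref{e:mq} and $q\le1/4$,
\begin{equation}\label{e:M}
 \E_qM^2=\rho\,\E_q[X+Y]\le\rho m\chi(q)\le2\chi(q).
\end{equation}

We use \eqref{e:M} twice. First, a Cauchy--Schwarz argument in the spirit of
\cite{DN} finds clusters of size of order $\chi(q)^2$. Bounds of this kind also
follow from the magnetization estimates in \cite{BCHSS1}.

\begin{lemma}\label{l:seed}
If $q\le p_c$ and $\chi=\chi(q)\ge4$, then
$\P_q(|\Ccal|\ge\chi^2/16)\ge1/(3840\chi)$.
\end{lemma}

\begin{proof}
Take $k=\infty$. Differentiating $\chi(q)=\sum|\Ccal|\,q^X(1-q)^Y$, where the
sum is over records, gives $q\chi'(q)=\E_q[|\Ccal|M]$. By \eqref{e:diff},
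\eqref{e:mq} and \eqref{e:M},
\[
 \tfrac12\chi^2\le q\chi'(q)\le\big(2\chi\,\E_q|\Ccal|^2\big)^{1/2},
\]
so $\E_q|\Ccal|^2\ge\chi^3/8$. The event $|\Ccal|<\chi^2/16$ contributes at most
$\chi^3/16$ to this expectation. By Cauchy--Schwarz on its complement and
\eqref{e:tree},
\[
 (\chi^3/16)^2\le\E_q|\Ccal|^4\;\P_q(|\Ccal|\ge\chi^2/16)
 \le15\chi^7\,\P_q(|\Ccal|\ge\chi^2/16).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:genvolume}(b)]
Choose $q\le p_c$ with $\chi(q)=4\sqrt k$, and run the exploration with
threshold $k$. By Lemma \ref{l:seed}, $\P_q(|\Ccal|\ge k)\ge2c/\sqrt k$ for an
absolute constant $c>0$. If $q\le p$, monotonicity finishes the proof. Otherwise
$p=(1-\eta)q$ with $0<\eta\le\vep$.

By \eqref{e:M}, $\P_q(|M|>C\sqrt k)\le8/(C^2\sqrt k)$. With $C=\sqrt{8/c}$, the
event
\[
 F=\{|\Ccal|\ge k,\ |M|\le C\sqrt k\}
\]
thus has $\P_q(F)\ge c/\sqrt k$. It is determined by the record. The ratio of
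the probabilities of a record under $\P_p$ and $\P_q$ is
$(1-\eta)^X(1+\rho\eta)^Y$. Put $\theta=\rho^{-1}\log(1+\rho\eta)$, and note that
\[
 \eta-\tfrac12\rho\eta^2\le\theta\le\eta,\qquad
 \log(1-\eta)\ge-\eta-\tfrac12\eta^2-\eta^3 .
\]
Since $\rho Y=X-M$ and $X\le k$, on $F$ the logarithm of the ratio is
\[
 X\big(\log(1-\eta)+\theta\big)-\theta M
 \ge-\tfrac12(1+\rho)\eta^2k-\eta^3k-C\eta\sqrt k .
\]
Now use $\eta\le\vep$ and $1+\rho\le1/(1-p_c)$, and sum over the records in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:genvolume}(a)]
This is the usual first and second moment argument, as in \cite{BCHSS1,HulNac}.
Write $\chi=\chi(p)$ and $\ell=\log(\Lambda/j)$, so that
$(1-\alpha)L\le\ell\le L$. By \eqref{e:uppertail} and \eqref{e:chi}, the expected
number of clusters with at least $2\chi^2\ell$ vertices is at most
\[
 \frac V{2\chi^2\ell}\,\P_p(|\Ccal|\ge2\chi^2\ell)
 =O\big(\Lambda\ell^{-3/2}\e^{-\ell}\big)=o(j).
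\]
Markov's inequality gives the upper bound. In particular, whp every cluster has
at most $K:=4\chi^2L$ vertices.

For the lower bound, fix $\delta\in(0,1)$ and let
$k=2(1-\delta)(1-p_c)\vep^{-2}\ell$. Part (b) applies, because
$k/V^{2/3}=O(L\Lambda^{-2/3})\to0$. Let $Z$ be the number of vertices $x$ with
$|\Ccal(x)|\ge k$, and let $\mu=\E_pZ$. Then
\begin{equation}\label{e:mu}
 \frac\mu K\ge\Lambda\,\e^{-(1-\delta)\ell-o(L)}=j\,\e^{\delta\ell-o(L)}\gg j .
\end{equation}
If two vertices counted by $Z$ lie in different clusters, then the events that
they are counted occur disjointly. By the BK inequality, such pairs contribute
at most $\mu^2$ to $\E_pZ^2$. Hence
\[
 \operatorname{Var}_pZ\le V\,\E_p\big[|\Ccal|\mathbf 1_{\{|\Ccal|\ge k\}}\big]
 \le K\mu+V\big(\E_p|\Ccal|^2\;\P_p(|\Ccal|\ge K)\big)^{1/2}.
\]
By \eqref{e:tree} and \eqref{e:uppertail}, the last term is at most
$V(\chi^3\cdot\chi^{-1}\Lambda^{-2})^{1/2}=\chi\vep^{-3}=O(K^2)$. As $K=o(\mu)$,
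Chebyshev's inequality gives $Z\ge\mu/2$ whp. So whp at least $\mu/(2K)$ clusters
have $k$ or more vertices, and $|\Ccal_j|\ge k$ by \eqref{e:mu}.

The last two assertions of (a) follow from \eqref{e:chi} and \eqref{e:sharp}.
\end{proof}

\section{The maximal diameter}\label{s:diam}

In this section and the next we assume the strong triangle condition. The first
lemma supplies the exponential rate. It is a standard type of submultiplicativity
argument (see \cite{HutL2} for a related operator bound), arranged so that no
constant is lost in the exponent.

\begin{lemma}\label{l:long}
For $0<q<1$ and integers $r\ge0$,
\[
 T_q(r):=\E_q\#\{y:r\le d(0,y)<\infty\}\le\chi(q)\big(1-1/\chi(q)\big)^r .
\]
\end{lemma}

\begin{proof}
Reveal $B(r)$. Every vertex counted is joined to a vertex of $\partial B(r)$ by
an open path of unexamined edges, possibly of length zero. Therefore
\[
 T_q(r)\le\chi(q)\,\E_q|\partial B(r)|=\chi(q)\big(T_q(r)-T_q(r+1)\big).
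\]
Rearrange and iterate from $T_q(0)=\chi(q)$.
\end{proof}

Next we show that both ends of a long geodesic carry many vertices. The
following two lemmas adapt the argument of Nachmias and Peres
\cite[Lemmas 6.2 and 6.3]{NP}; see also \cite[Section 2.2]{BBN}.

\begin{lemma}\label{l:thin}
There is $c_0>0$ such that for all integers $s\ge1$ and all $v>0$,
\[
 \P_p\big(\partial B(2s)\ne\emptyset,\ |B(2s)|\le v\big)
 \le2C_0s^{-1}\e^{-c_0s^2/v}.
\]
\end{lemma}

\begin{proof}
We may assume $v\ge s$. Put $h=2v/s$ and $t=\lceil2C_0h\rceil\le6C_0v/s$. Call a
level $i$ \emph{narrow} if $|\partial B(i)|\le h$. Let $i_1$ be the first narrow
level that is at least $s$, and let $i_{n+1}$ be the first that is at least
$i_n+t$. After $B(i_n)$ is revealed, \eqref{e:KN} on the unexamined edges bounds
the conditional probability of $\partial B(i_n+t)\ne\emptyset$ by
$hC_0/t\le1/2$. Hence
\[
 \P_p(\partial B(i_n)\ne\emptyset)\le C_0s^{-1}2^{1-n}.
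\]
On the event in the lemma, at least $s/2$ levels in $[s,2s)$ are narrow, and the
intervals $[i_n,i_n+t)$ cover them. So for $n=\lceil s/(2t)\rceil$ we have
$i_n<2s$ and $\partial B(i_n)\ne\emptyset$. Finally, $n\ge s^2/(12C_0v)$.
\end{proof}

\begin{lemma}\label{l:mass}
There is $c_1>0$ with the following property. Fix $\delta>0$ and let
$R=\delta\vep^{-1}L$. Then whp every endpoint $x$ of a geodesic of length at
least $R$ satisfies $|B_x(R)|\ge c_1\delta^2\vep^{-2}L$.
\end{lemma}

\begin{proof}
Note that $R^3/V\to0$. For powers of two $s\le R$ put
\[
 v(s)=\frac{c_0s^2}{32\log(V/s^3)},
\]
and say that $s$ \emph{fails} if some $x$ has $\partial B_x(s)\ne\emptyset$ and
$|B_x(s)|<v(s)$. For large $V$ neither $1$ nor $2$ fails.

Suppose that $2s$ is the first scale to fail, with witness $x$. Then
$|B_x(s)|\ge v(s)$. By the triangle inequality, each $y\in B_x(s)$ has
$\partial B_y(s)\ne\emptyset$ and $|B_y(s)|\le v(2s)$. By Lemma \ref{l:thin}
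with $s/2$ in place of $s$, a given vertex has these two properties with
probability at most $4C_0s^{-1}(8s^3/V)^2$. By Markov's inequality, $2s$ is the
first scale to fail with probability at most
\[
 \frac V{v(s)}\cdot\frac{4C_0}s\Big(\frac{8s^3}V\Big)^2
 =O\Big(\frac{s^3}V\log\frac V{s^3}\Big)=O\big(\sqrt{s^3/V}\big).
\]
The sum over $s$ is $O(\sqrt{R^3/V})$, so whp no scale fails. The largest power
of two $s\le R$ satisfies $s\ge R/2\ge\vep^{-1}$, and so
$v(s)\ge c_0R^2/(128L)$.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{t:gendiam}(a)}
Let $r=\lceil\chi(p)L\rceil$, and let $N$ be the number of ordered pairs of
vertices at finite distance at least $r$. By Lemma \ref{l:long},
\[
 \E_pN\le V\chi(p)\e^{-L}=O(\vep^{-4}).
\]
Fix $\delta>0$ and suppose that the conclusion of Lemma \ref{l:mass} holds. If
$r+2R\le d(x,y)<\infty$, then every pair in $B_x(R)\times B_y(R)$ is counted by
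$N$, so $N\ge c_1^2\delta^4\vep^{-4}L^2$. This has probability $O(L^{-2})$.
Hence whp $\dmax<r+2R$, which equals $(1+2\delta+o(1))\vep^{-1}L$ by
\eqref{e:sharp}.\qed

\subsection{Proof of the lower bound in Theorem \ref{t:gendiam}(a)}
A \emph{bridge} is an open edge that lies on no open cycle. The next lemma
contains the lower bound, together with information needed in Section
\ref{s:mix}. Its last step uses the standard coupling of two parameters, which
is applied in \cite{Sap,HofNac,HulNac} to compare first moments. Here we apply
it to many disjoint paths at once.

\begin{lemma}\label{l:geodesic}
Fix $\delta\in(0,1)$ and let $r=\lfloor(1-\delta)\vep^{-1}L\rfloor$. Under
$\P_p$, whp there is a geodesic of length $r$ that contains at least $r/2$
bridges.
\end{lemma}

\begin{proof}
We first work at $q=p_c(1-\vep/L^2)$. Since $\Lambda/L^6\to\infty$, this
parameter is also in the regime \eqref{e:regime}, so \eqref{e:sharp} and Theorem
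\ref{t:genvolume} apply to it. In this proof we write $\chi=\chi(q)$. Thus
$\chi=(1+o(1))\vep^{-1}L^2\gg r$ and $\chi^3=o(V)$.

Let $W$ be the number of ordered connected pairs of vertices, so that
$\E_qW=V\chi$. Two pairs lying in different clusters are connected disjointly.
The BK inequality and \eqref{e:tree} therefore give
$\operatorname{Var}_qW\le V\E_q|\Ccal|^3\le3V\chi^5=o(V^2\chi^2)$. Hence
$W=(1+o(1))V\chi$ whp.

For $x\conn y$, let $b(x,y)$ be the number of bridges on a geodesic from $x$ to
$y$. These are exactly the pivotal edges for $\{x\conn y\}$. By Lemma
\ref{l:long}, Russo's formula and \eqref{e:sharp},
\begin{equation}\label{e:bridges}
 \E_q\sum_{y\in\Ccal}\big(d(0,y)-b(0,y)\big)
 =\sum_{i\ge1}T_q(i)-q\chi'(q)\le\chi^2-q\chi'(q)=o(\chi^2).
\end{equation}
Call a connected pair \emph{good} if $d\ge r$ and $d-b\le d/4$, and \emph{bad}
otherwise. Fix $\eta>0$. For large $V$, a bad pair has either $d\le\eta\chi$ or
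$d-b\ge\eta\chi/4$. By \eqref{e:KN} and \eqref{e:bridges}, the expected number of
bad pairs is at most $(C_0\eta+o(1))V\chi$. As $\eta$ is arbitrary, it is
$o(V\chi)$, so whp there are at least $V\chi/2$ good pairs. By Theorem
\ref{t:genvolume}(a), whp no cluster has more than $2\chi^2L$ vertices. The
number of clusters containing a good pair is then at least
\[
 \frac{V\chi/2}{(2\chi^2L)^2}=\Lambda^{1-o(1)}.
\]

A geodesic joining a good pair contains $\lfloor d/r\rfloor\ge d/(2r)$
edge-disjoint segments of length $r$, and at most $d/4$ of its edges are not
bridges. One of the segments therefore has at least $r/2$ bridges. Select one
such segment in each cluster that contains a good pair.

Now keep each open edge independently with probability $p/q$. The result has
law $\P_p$. Given the configuration at $q$, the selected segments survive
independently, each with probability at least
$(1-\vep)^r=\Lambda^{-1+\delta+o(1)}$. So whp one of them survives. Deleting
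edges creates neither shortcuts nor cycles, so a surviving segment is still a
geodesic and its bridges are still bridges.
\end{proof}

\section{The maximal mixing time}\label{s:mix}

\subsection{Proof of the upper bound in Theorem \ref{t:gendiam}(b)}
Whp every cluster has at most $K=4\chi(p)^2L$ vertices and diameter
$O(\vep^{-1}L)$. By \eqref{e:mix}, it suffices to show that whp no cluster with
at most $K$ vertices has more than $4K$ open edges. As in \cite{KN,HulNac}, we
condition on a spanning tree.

Run the exploration of Section \ref{s:volume} with $k=\infty$. It finds
$|\Ccal|-1$ open edges, and leaves at most $m|\Ccal|/2$ edges inside $\Ccal$
untested. Let $U$ be the number of these that are open. Given a record with
$|\Ccal|\le K$, the conditional expectation of $\e^U$ is at most
$\exp((\e-1)pmK/2)\le\e^{2K}$, by \eqref{e:mq}. Thus
$\P_p(|\Ccal|\le K,\ U\ge3K)\le\e^{-K}$. Since
$\log V=L+3\log(1/\vep)=o(K)$, a union bound over the vertices completes the
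proof.\qed

\subsection{Proof of the lower bound in Theorem \ref{t:gendiam}(b)}
Apply Lemma \ref{l:geodesic} with $\delta=1/2$ and Lemma \ref{l:mass} with
$\delta=1/20$, so that $r=\lfloor\vep^{-1}L/2\rfloor$ and
$R=\vep^{-1}L/20\le r/8$. Whp some cluster $H$ contains a geodesic $\gamma$ of
length $r$ with at least $r/2$ bridges, whose endpoints $x,y$ satisfy
\[
 |B_x(R)|,\ |B_y(R)|\ge c_1\vep^{-2}L/400 .
\]
For $u\in H$, let $f(u)$ be the number of bridges of $\gamma$ whose removal
separates $u$ from $x$. Then $f$ changes by one across each bridge of $\gamma$,
and does not change across any other open edge. So the denominator in
\eqref{e:mix} is at most $r$.

Since $f(x)=0$ and $f(y)\ge r/2$, we have $f\le r/8$ on $B_x(R)$ and $f\ge3r/8$
on $B_y(R)$. Hence $|f-\bar f|\ge r/8$ throughout one of the two balls, and
\eqref{e:mix} gives
\[
 \Tmix(H)\ge\bigg(\frac2r\Big(\frac r8\Big)^2\frac{c_1\vep^{-2}L}{400}-1\bigg)
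 \log2\ge c\,\vep^{-3}L^2
\]
for a constant $c>0$.\qed

\end{document}
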